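\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A short proof of the a priori estimate\\
for elliptic operator pencils\\ with general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denk, Mennicken and Volevich proved that a boundary value problem for
an operator pencil is $N$-elliptic exactly when it satisfies a uniform
a priori estimate in the norms attached to the Newton polygon. In this
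paper both implications are derived from one elementary lemma on the
half-line. A function is split into its one-sided average at an
intermediate scale and the remainder, and the classical estimates for
two problems without parameter are applied to the two parts. No
asymptotics of roots, fundamental solutions or boundary layer
expansions are needed.
\end{abstract}

\section{Introduction}

Let $M$ be a smooth compact manifold of dimension $n\ge2$ with boundary
$\partial M\subset M$. The subject of this paper is the pencil
\begin{equation}\label{pencil}
A(x,D,\lambda)=\sum_{k=0}^{d}\lambda^{d-k}A_{2\mu+k}(x,D),
\qquad d:=2m-2\mu,
\end{equation}
where $m>\mu>0$ are integers, $\lambda\ge0$, and $A_l$ is a differential
operator of order $l$. It is supplied with differential boundary
operators $B_1,\dots,B_m$ which do not contain $\lambda$ and have the
orders
\begin{equation}\label{orders}
m_1\le\dots\le m_\mu<m_{\mu+1}\le\dots\le m_m .
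\end{equation}
All coefficients are smooth and complex-valued. We write
$D=-i\partial$ and $\jp\xi=(1+|\xi|^2)^{1/2}$. Principal symbols carry
the superscript $(0)$, and
$A^{(0)}:=\sum_k\lambda^{d-k}A^{(0)}_{2\mu+k}$.

Denk, Mennicken and Volevich \cite[Theorems 4.2 and 6.1]{dmv} showed
that the problem $L=(A,B_1,\dots,B_m)$ satisfies an a priori estimate,
uniformly in $\lambda$, if and only if it is $N$-elliptic in the sense
recalled in Section 2. Our aim is a short, self-contained proof of this
equivalence (Theorems \ref{suff} and \ref{nec} below). It covers all
orders of norms admitted in \cite{dmv}, including those for which $Au$
is measured in a negative norm. The additional restriction
\cite[(6.1)]{dmv} in the necessity part is not used. The parametrix
constructed in \cite{dmv} is a separate result and is not treated here.

After division by $\lambda^d$, the pencil becomes a singular
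perturbation of $A_{2\mu}$ of the type introduced by Vishik and
Lyusternik \cite{vl}; see the Appendix. Uniform estimates for such
problems were obtained by Demidov \cite{demidov} and Frank
\cite{frank}. The proof in \cite{dmv} starts from the asymptotics of the
roots of $A^{(0)}$, established in \cite{dmv2}. Following Frank, it
represents the fundamental solutions by contour integrals over two
groups of roots, inverts the block matrix which couples the groups, and
estimates the derivatives of each solution in four cases. For the
necessity of the three boundary conditions it uses three different
rescalings. The later proof of Volevich \cite{volevich}, which also
admits boundary operators depending on the parameter, constructs the
exponential boundary layer. For related mixed order problems see
\cite{dv,ns}.

Here these constructions are replaced by the following observation.
After the tangential frequency has been normalized, the problem on the
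half-line has two length scales, $1$ and $\eps=(1+\lambda)^{-1}$. They
are separated by the average
\begin{equation}\label{average}
U(t)\longmapsto\int_0^\infty e^{-y}\,U(t+\sqrt\eps\,y)\,dy .
\end{equation}
This operator only looks to the right. Hence it acts on the half-line
and commutes there exactly with all operators that occur. The average of
$U$ is controlled by the reduced problem and the remainder by the
boundary layer problem, up to errors $o(1)\|U\|$. This is Lemma
\ref{key}. The rest of the paper is standard elliptic theory, written
out for completeness.

The tools have well-known sources. Lemma \ref{classical} is the
classical half-line estimate (cf.\ \cite{adn}). Order reduction by
symbols analytic in a half-plane belongs to the Wiener--Hopf method of
Vishik and Eskin \cite{eskin}; pseudodifferential methods were applied
to singular perturbations in \cite{demidov,eskin73,fw}. Away from a
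boundary, a partition of unity in $(\xi,\lambda)$ which separates the
principal parts is a basic device of the Newton polygon method
\cite{gv,dmv98}. Testing a family of operators on its limit operators is
familiar from Toeplitz theory \cite{bs}. What is offered here is the use
of the one-sided cut-off \eqref{average} to carry the partition of unity
argument over to the boundary problem. I do not know of an earlier proof
along these lines.

\section{The Shapiro--Lopatinskii condition}

For a polynomial $P(\tau)\not\equiv0$ let $P_+$ be the monic polynomial
formed with the zeros of $P$ in $\operatorname{Im}\tau>0$, counted with
multiplicity. The space
\[
\cN(P):=\{v\in L_2(\R_+):P(D)v=0\}
\]
consists of all solutions of $P_+(D)v=0$. We call a system of
polynomials $(P;T_1,\dots,T_l)$ \emph{injective} if $v=0$ is the only
element of $\cN(P)$ with $T_j(D)v(0)=0$ for all $j$.

\begin{lemma}\label{algebra}
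Let $l=\deg P_+$. Then $(P;T_1,\dots,T_l)$ is injective if and only if
$T_1,\dots,T_l$ are linearly independent modulo $P_+$.
\end{lemma}

\begin{proof}
The Cauchy data $v(0),\dots,D^{l-1}v(0)$ identify $\cN(P)$ with $\C^l$.
In these coordinates the map $v\mapsto(T_j(D)v(0))_j$ is given by the
square matrix of the coefficients of the remainders of the $T_j$ modulo
$P_+$.
\end{proof}

Near $x\in\partial M$ we take coordinates in which $M$ is given by
$x_n\ge0$. We write $\xi=(\xi',\tau)$ and
$Q(x,\tau):=\tau^{-2\mu}A^{(0)}(x,0,\tau,1)$. The full problem, the
reduced problem and the boundary layer problem at $x$ are the following
systems of polynomials in $\tau$:
\begin{align}
&\big(A^{(0)}(x,\xi',\tau,\lambda);\ B_j^{(0)}(x,\xi',\tau),\
 1\le j\le m\big),\label{full}\\
&\big(A_{2\mu}^{(0)}(x,\xi',\tau);\ B_j^{(0)}(x,\xi',\tau),\
 1\le j\le\mu\big),\label{reduced}\\
&\big(Q(x,\tau);\ B_j^{(0)}(x,0,\tau),\ \mu<j\le m\big).\label{layer}
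\end{align}

\begin{definition}[{\cite[Definition 2.4]{dmv}}]\label{Nell}
The problem $L$ is \emph{$N$-elliptic} if a) holds at each $x\in M$ and
b)--d) hold at each $x\in\partial M$.

\smallskip\noindent
a) There is $c>0$ with
$|A^{(0)}(x,\xi,\lambda)|\ge c\,|\xi|^{2\mu}(\lambda+|\xi|)^d$ for all
$\xi\in\R^n$, $\lambda\ge0$.

\smallskip\noindent
b) For $\xi'\ne0$ and $\lambda\ge0$, the boundary polynomials in
\eqref{full} are linearly independent modulo $A^{(0)}_+$.

\smallskip\noindent
c) For $\xi'\ne0$, those in \eqref{reduced} are linearly independent
modulo $(A^{(0)}_{2\mu})_+$.

\smallskip\noindent
d) Those in \eqref{layer} are linearly independent modulo $Q_+$.
\end{definition}

We keep the standing assumptions of \cite{dmv}: at a boundary point
where a) holds,
\begin{equation}\label{count}
\deg A^{(0)}_+=m,\qquad\deg(A^{(0)}_{2\mu})_+=\mu,\qquad
\deg Q_+=m-\mu
\end{equation}
for $\xi'\ne0$, $\lambda\ge0$. The first two equalities express proper
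ellipticity and are automatic for $n>2$. The third is the condition of
regular degeneration. We use \eqref{count} for one purpose only: given
a), Lemma \ref{algebra} shows that b), c), d) mean the injectivity of
\eqref{full}, \eqref{reduced}, \eqref{layer}, respectively.

\section{The basic estimate on the half-line}

From now on $\|\cdot\|$ without index is the norm in $L_2(\R_+)$, while
$\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the norms of symbols in
$L_2(\R)$ and $L_\infty(\R)$. Let $\cR$ be the algebra of rational
functions of $\tau\in\C$ without poles in $\operatorname{Im}\tau\ge0$.
For $\operatorname{Re}c>0$ we have
\begin{equation}\label{resolvent}
(c-iD)^{-1}f(t)=\int_0^\infty e^{-cy}f(t+y)\,dy .
\end{equation}
Therefore, for $g\in\cR$ and $f$ in any Sobolev space $H^k(\R)$, the
restriction of $g(D)f$ to $\R_+$ depends only on the restriction of $f$.
So $g(D)$ acts on $\bigcup_{k\in\mathbb Z}H^k(\R_+)$, it can be computed
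from any extension, and $(g_1g_2)(D)=g_1(D)g_2(D)$. Extension by zero
and Plancherel's theorem give
\begin{equation}\label{bounds}
\|a(D)U\|\le\|a\|_\infty\|U\|,\qquad |b(D)U(0)|\le\|b\|_2\|U\| .
\end{equation}
For $a\in\cR\cap L_\infty$ and $b_1,\dots,b_l\in\cR\cap L_2$ we set
\begin{equation}\label{kappa}
\kappa(a;b_1,\dots,b_l):=\inf_{\|U\|=1}
\Big(\|a(D)U\|+\sum_j|b_j(D)U(0)|\Big).
\end{equation}
By \eqref{bounds}, this number depends continuously on $a\in L_\infty$
and $b_j\in L_2$. A dilation of $U$ shows that it does not change under
\begin{equation}\label{dilation}
a(\tau)\mapsto a(h\tau),\qquad b_j(\tau)\mapsto h^{1/2}b_j(h\tau)
\qquad(h>0).
\end{equation}

\begin{lemma}\label{classical}
Let $a=P/R$ and $b_j=T_j/S$ in \eqref{kappa}, where $P,R,T_j,S$ are
polynomials and $1/R,\,1/S\in\cR$.

\noindent{\rm(i)} We have $\kappa\le\inf_\R|a|$.

\noindent{\rm(ii)} If $\inf_\R|a|>0$, then $\kappa>0$ if and only if
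$(P;T_1,\dots,T_l)$ is injective.
\end{lemma}

\begin{proof}
(i) Take $U=(2y)^{1/2}e^{izt}$ with $z=\tau+iy$, $y>0$. Since
$g(D)U=g(z)U$ for $g\in\cR$, we get
$\kappa\le|a(z)|+(2y)^{1/2}\sum_j|b_j(z)|$. Let $y\to0$.

(ii) The operators $R(D)$ and $S(D)$ are invertible. Hence the kernel of
$a(D)$ in $L_2(\R_+)$ is the finite-dimensional space $\cN(P)$, and
$S(D)$ maps it onto itself. Thus the system is injective exactly when
$\beta(U):=\sum_j|b_j(D)U(0)|$ is a norm on this kernel. This is clearly
necessary for $\kappa>0$. Conversely, let $\beta$ be a norm there. Given
$U$, extend $a(D)U$ by zero, apply the Fourier multiplier $1/a$ on $\R$,
and restrict to $\R_+$. The resulting function $U_1$ satisfies
$\|U_1\|\le C\|a(D)U\|$ and $a(D)(U-U_1)=0$. By \eqref{bounds},
\[
\|U\|\le\|U_1\|+C\beta(U-U_1)\le C'\big(\|a(D)U\|+\beta(U)\big).
\qedhere
\]
\end{proof}

As in \cite{dmv}, let $r$ and $s$ be integers with
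\begin{equation}\label{rs}
r>m_m,\qquad m_\mu<s\le m_{\mu+1}.
\end{equation}
In particular $1\le s<r$. We put
\begin{gather*}
r_j:=r-m_j-\tfrac12,\qquad s_j:=\max\{s-m_j-\tfrac12,\,0\},\\
\Lambda_{p,q}(\xi',\tau,\lambda):=
(|\xi'|-i\tau)^q\,(|\xi'|+\lambda-i\tau)^{p-q}.
\end{gather*}
For integers $p,q$ and $\xi'\ne0$, the function $\Lambda_{p,q}$ is an
invertible element of $\cR$. Whenever a point $x$ is fixed, we write
$A(\xi,\lambda)$, $A_l(\xi)$, $B_j(\xi)$ for the principal symbols at
$x$, and $Q(\tau)$ for $Q(x,\tau)$.

\begin{theorem}\label{ode}
Conditions {\rm a)--d)} hold at $x\in\partial M$ if and only if there is
a constant $C$ such that
\begin{equation}\label{half}
\|\Lambda_{r,s}v\|\le C\Big(\|\Lambda_{r-2m,s-2\mu}Av\|
+\sum_{j=1}^m\Lambda_{r_j,s_j}(\xi',0,\lambda)\,|B_jv(0)|\Big)
\end{equation}
for all $\xi'\ne0$, $\lambda\ge0$ and $v\in H^r(\R_+)$. Here symbols
without arguments are taken at $(\xi',D,\lambda)$.
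\end{theorem}

\begin{proof}
Replacing $\xi',\lambda,v(t)$ by $h\xi',h\lambda,v(ht)$ multiplies every
term by $h^{r-1/2}$. So we may take $\xi'=\omega$ with $|\omega|=1$. Set
$\eps:=(1+\lambda)^{-1}\in(0,1]$. The function $U=\Lambda_{r,s}v$ runs
through $L_2(\R_+)$, and the bracket in \eqref{half} equals
$\|a(D)U\|+\sum_j|b_j(D)U(0)|$, where
\begin{equation}\label{symbols}
a=\frac{\sum_{k=0}^d\eps^k(1-\eps)^{d-k}A_{2\mu+k}(\omega,\tau)}
{(1-i\tau)^{2\mu}(1-i\eps\tau)^d},\qquad
b_j=\frac{\eps^{\nu_j}B_j(\omega,\tau)}
{(1-i\tau)^s(1-i\eps\tau)^{r-s}} .
\end{equation}
Here $\nu_j=0$ for $j\le\mu$ and $\nu_j=m_j+\frac12-s$ for $j>\mu$. Thus
\eqref{half} says that
$\kappa_\eps(\omega):=\kappa(a;b_1,\dots,b_m)$ has a positive lower
bound. To the reduced problem and the boundary layer problem we assign
the symbols
\begin{align*}
a^0&:=\frac{A_{2\mu}(\omega,\tau)}{(1-i\tau)^{2\mu}},&
b_j^0&:=\frac{B_j(\omega,\tau)}{(1-i\tau)^s}&&(j\le\mu),\\
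a^1&:=\frac{(-1)^\mu Q(\tau)}{(1-i\tau)^d},&
b_j^1&:=\frac{(-i\tau)^{-s}B_j(0,\tau)}{(1-i\tau)^{r-s}}&&(j>\mu).
\end{align*}
Since $B_j(0,\tau)$ is a multiple of $\tau^{m_j}$, condition \eqref{rs}
gives $b_j^0,b_j^1\in\cR\cap L_2$. Let
\[
\kappa^0(\omega):=\kappa(a^0;b^0_1,\dots,b^0_\mu),\qquad
\kappa^1:=\kappa(a^1;b^1_{\mu+1},\dots,b^1_m).
\]
The next lemma requires no ellipticity. We postpone its proof to the end
of the section.

\begin{lemma}\label{key}
As $\eps\to0$,
\[
\tfrac12\min\{\kappa^0(\omega),\kappa^1\}-o(1)\le\kappa_\eps(\omega)
\le\min\{\kappa^0(\omega),\kappa^1\}+o(1).
\]
The lower bound holds uniformly in $\omega$, the upper bound for each
$\omega$.
\end{lemma}

We have $a=A/\Lambda_{2m,2\mu}$, and $|\Lambda_{2m,2\mu}|$ is comparable
to $|\xi|^{2\mu}(\lambda+|\xi|)^d$. By homogeneity and continuity, a)
therefore means $\inf_{\omega,\eps,\tau}|a|>0$. According to Lemma
\ref{classical}\,(i), this follows from \eqref{half}. So a) may be
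assumed in both directions of the proof. Then $|a^0|$ and $|a^1|$ have
positive lower bounds too, because $a(\tau)\to a^0(\tau)$ and
$a(\tau/\eps)\to a^1(\tau)$ for $\tau\ne0$ as $\eps\to0$. Now Lemma
\ref{classical}\,(ii) yields
\begin{align*}
\text{b)}&\iff\kappa_\eps(\omega)>0\ \text{ for all }\omega,\eps,\\
\text{c)}&\iff\kappa^0(\omega)>0\ \text{ for all }\omega,\\
\text{d)}&\iff\kappa^1>0 .
\end{align*}
In the last line the factor $\tau^{-s}$ in $b_j^1$ is harmless, since
$D^s$ is injective, and hence bijective, on $\cN(Q)$.

If $\inf\kappa_\eps(\omega)>0$, then b) holds, and the upper bound in
Lemma \ref{key} gives c) and d). Conversely, assume b)--d). The
continuous function $\kappa^0$ has a positive minimum on the unit
sphere. By Lemma \ref{key}, $\kappa_\eps(\omega)$ has a positive lower
bound for $\eps\le\eps_0$ with some $\eps_0>0$. On the compact set
$|\omega|=1$, $\eps_0\le\eps\le1$, it is continuous and positive.
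\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Put $\tilde a(\tau):=a^1(\eps\tau)$ and
$\tilde b_j(\tau):=\eps^{1/2}b_j^1(\eps\tau)$. By \eqref{dilation},
$\kappa(\tilde a;\tilde b_{\mu+1},\dots,\tilde b_m)=\kappa^1$.

\emph{Comparison of the symbols.} We claim that, uniformly in $\omega$,
\begin{gather}
|a|\le C,\qquad|a-a^0|\le C\eps\jp\tau,\qquad
|a-\tilde a|\le C\jp\tau^{-1}\qquad(\tau\in\R),\label{compa}\\
\|b_j-b_j^0\|_2\to0\quad(j\le\mu),\qquad
\|b_j-\tilde b_j\|_2\to0\quad(j>\mu).\label{compb}
\end{gather}
Indeed, \eqref{symbols} can be written as
\[
a=\sum_{k=0}^dp_k\,\theta^k(1-\theta)^{d-k},\qquad
p_k:=\frac{A_{2\mu+k}(\omega,\tau)}{(1-i\tau)^{2\mu+k}},\qquad
\theta:=\frac{\eps-i\eps\tau}{1-i\eps\tau},
\]
where the $p_k$ are bounded and $|\theta|\le\min\{1,\eps\jp\tau\}$.
Replacing $\theta$ by $0$ gives $a^0$. Replacing $p_k$ by $p_k(\infty)$
and $\theta$ by $-i\eps\tau/(1-i\eps\tau)$ changes each of them by
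$O(\jp\tau^{-1})$ and gives $\tilde a$. This proves \eqref{compa}.

For $j\le\mu$ we have $b_j=(1-i\eps\tau)^{s-r}b_j^0$. For $j>\mu$,
\[
\eps^{-1/2}b_j(\tau/\eps)=
\frac{B_j(\eps\omega,\tau)}{(\eps-i\tau)^s(1-i\tau)^{r-s}}
\longrightarrow b_j^1(\tau)\qquad(\tau\ne0).
\]
This quotient is bounded by $C\jp\tau^{m_j-r}\in L_2$, because
$|B_j(\eps\omega,\tau)|\le C|\eps-i\tau|^{m_j}$ and $m_j\ge s$. In both
cases dominated convergence, applied to the supremum over $\omega$ of
the difference, gives \eqref{compb}.

\emph{The lower bound.} Let $\chi(\tau):=(1-i\sqrt\eps\,\tau)^{-1}\in\cR$
be the symbol of the average \eqref{average}. On the real line
\[
|\chi|\le\min\{1,(\sqrt\eps\,\jp\tau)^{-1}\},\qquad
|1-\chi|\le\min\{1,\sqrt\eps\,|\tau|\}.
\]
Hence \eqref{compa} implies
\[
\|\chi a^0-\chi a\|_\infty
+\|(1-\chi)\tilde a-(1-\chi)a\|_\infty\le C\sqrt\eps .
\]
Moreover, $\chi(\tau)\to1$ and $\chi(\tau/\eps)\to0$ for $\tau\ne0$. So
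$(1-\chi)b_j^0$ and $\chi\tilde b_j$ tend to zero in $L_2$, and
\eqref{compb} implies, uniformly in $\omega$,
\[
\|\chi b_j^0-b_j\|_2\to0\quad(j\le\mu),\qquad
\|(1-\chi)\tilde b_j-b_j\|_2\to0\quad(j>\mu).
\]
Let $\|U\|=1$. We apply the definition of $\kappa^0$ to $V:=\chi(D)U$
and that of $\kappa^1$, with the symbols $\tilde a,\tilde b_j$, to
$W:=U-V$. All operators commute, and $\chi(D)$ and $1-\chi(D)$ have norm
at most one. From \eqref{bounds} and the last two displays we obtain
\begin{align*}
\kappa^0(\omega)\|V\|&\le\|a(D)U\|+\sum_{j\le\mu}|b_j(D)U(0)|+o(1),\\
\kappa^1\|W\|&\le\|a(D)U\|+\sum_{j>\mu}|b_j(D)U(0)|+o(1),
\end{align*}
uniformly in $U$ and $\omega$. Add these inequalities and use
$\|V\|+\|W\|\ge1$.

\emph{The upper bound.} Fix $\omega$ and $U$ with $\|U\|=1$. By
\eqref{compa}, $a\to a^0$ boundedly and pointwise, so
$a(D)U\to a^0(D)U$ in $L_2$. By \eqref{compb}, $b_j\to b_j^0$ in $L_2$
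for $j\le\mu$, and $b_j\to0$ weakly for $j>\mu$. Here we use that the
dilates $h^{1/2}g(h\tau)$ of a fixed $g\in L_2$ tend weakly to zero as
$h\to0$ or $h\to\infty$. Since $b\mapsto b(D)U(0)$ is a bounded linear
functional,
\[
\limsup_{\eps\to0}\kappa_\eps(\omega)\le
\|a^0(D)U\|+\sum_{j\le\mu}|b_j^0(D)U(0)| .
\]
The infimum over $U$ is $\kappa^0(\omega)$. After the dilation
\eqref{dilation} with $h=1/\eps$, the symbol $a$ tends boundedly to
$a^1$ almost everywhere, while $b_j$ tends to $b_j^1$ for $j>\mu$ and
weakly to zero for $j\le\mu$. The same argument now gives
$\limsup\kappa_\eps(\omega)\le\kappa^1$.
\end{proof}

\section{A priori estimates}

Fix any $\lambda_0>0$. In this section $\lambda\ge\lambda_0$, and all
constants, including those implied by the sign $\approx$, are
independent of $\lambda$. For $p,q\in\R$ let
\[
\Xi_{p,q}(\xi,\lambda):=\jp\xi^q(\lambda+\jp\xi)^{p-q},\qquad
\|u\|_{p,q}:=\|\Xi_{p,q}\,\hat u\|_{L_2},
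\]
where $\hat u$ is the unitary Fourier transform in $\R^n$ or $\R^{n-1}$.
In $\R^n_+$ we take the infimum over all extensions. On $M$ and
$\partial M$ we use charts and a partition of unity.

The norm $\|u\|_{p,q}$ in the whole space is equivalent to
\begin{equation}\label{twonorms}
\|u\|_{H^p}+\lambda^{p-q}\|u\|_{H^q}\quad\text{or}\quad
\inf_{u=u_1+u_2}\big(\|u_1\|_{H^p}+\lambda^{p-q}\|u_2\|_{H^q}\big)
\end{equation}
for $p\ge q$ or $p<q$, respectively. Hence cut-offs and changes of
coordinates are bounded uniformly in $\lambda$, and the choice of charts
is immaterial.

Up to equivalence, $\Xi_{r,s}$ is the weight of the Newton polygon with
vertices $(0,0)$, $(0,r-s)$, $(s,r-s)$, $(r,0)$, and $\Xi_{r_j,s_j}$ is
the weight of the shifted polygon, denoted by $\Xi^{(-m_j-1/2)}$ in
\cite{dmv}. With the abbreviation
\[
[Lu]:=\|Au\|_{r-2m,s-2\mu}
+\sum_{j=1}^m\big\|B_ju|_{\partial M}\big\|_{r_j,s_j},
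\]
the estimate of \cite{dmv} reads
\begin{equation}\label{main}
\|u\|_{r,s}\le C\big([Lu]+\lambda^{r-s}\|u\|_{L_2(M)}\big)
\qquad(u\in H^r(M),\ \lambda\ge\lambda_0).
\end{equation}
We use the same abbreviation in $\R^n_+$ and, without the boundary
terms, in $\R^n$.

Let $E$ be an extension operator from $\R^n_+$ to $\R^n$ which is
bounded in $H^k$ for $0\le k\le r$. By \eqref{twonorms} it is uniformly
bounded in the norms with indices $(r,s)$ and $(r-1,s-1)$. For every
$\delta>0$ we have
$\lambda^{r-s}\le\Xi_{r-1,s-1}\le\delta\,\Xi_{r,s}+C_\delta\lambda^{r-s}$.
Therefore \eqref{main} is equivalent to
\begin{equation}\label{main2}
\|u\|_{r,s}\le C\big([Lu]+\|u\|_{r-1,s-1}\big).
\end{equation}
The next two lemmas contain the usual freezing of coefficients.

\begin{lemma}\label{perturb}
Let $L$ be a problem of the form \eqref{pencil}, \eqref{orders} in
$\R^n$ or $\R^n_+$ with coefficients in $C_0^\infty(\R^n)$. If the
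coefficients of its principal symbols are bounded by $\delta\ge0$, then
\[
[Lu]\le C_0\delta\,\|u\|_{r,s}+C_L\|u\|_{r-1,s-1},
\]
where $C_0$ does not depend on $L$.
\end{lemma}

\begin{proof}
Replacing $u$ by $Eu$, we may work in $\R^n$. We need three
inequalities. The first is obvious:
\begin{equation}\label{weights}
\lambda^{d-k}\jp\xi^{2\mu+k}\,\Xi_{p-2m,q-2\mu}\le\Xi_{p,q}
=\jp\xi^{l}\,\Xi_{p-l,q-l}\qquad(0\le k\le d).
\end{equation}
The second is the trace inequality
\begin{equation}\label{trace}
\|f(\cdot,0)\|_{r_j,s_j}\le C\|f\|_{r-m_j,s-m_j}.
\end{equation}
By \eqref{rs}, the weight $\Xi_{r-m_j,s-m_j}$ is at least
$\jp\xi^{s-m_j}(\lambda+\jp{\xi'})^{r-s}$ for $j\le\mu$ and at least
$(\lambda+\jp\xi)^{r-m_j}$ for $j>\mu$. In both cases
$\int\Xi_{r-m_j,s-m_j}^{-2}\,d\xi_n\le
C\,\Xi_{r_j,s_j}(\xi',\lambda)^{-2}$, and \eqref{trace} follows from the
Cauchy--Schwarz inequality. The third is
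\begin{equation}\label{mult}
\|\varphi f\|_{p,q}\le\sup|\varphi|\,\|f\|_{p,q}
+C_\varphi\|f\|_{p-1,q-1}\qquad(\varphi\in C_0^\infty(\R^n)).
\end{equation}
Indeed, $|\nabla_\xi\Xi_{p,q}|\le C\,\Xi_{p-1,q-1}$, and each weight
satisfies Peetre's inequality
$\Xi(\xi+\eta,\lambda)\le C\jp\eta^N\Xi(\xi,\lambda)$. By the mean value
theorem,
\[
|\Xi_{p,q}(\xi+\eta,\lambda)-\Xi_{p,q}(\xi,\lambda)|
\le C\jp\eta^{N+1}\,\Xi_{p-1,q-1}(\xi,\lambda).
\]
As $\jp\eta^{N+1}\hat\varphi\in L_1$, Young's inequality bounds the
$L_2$-norm of $\Xi_{p,q}(D,\lambda)(\varphi f)-
\varphi\,\Xi_{p,q}(D,\lambda)f$ by $C_\varphi\|f\|_{p-1,q-1}$. This is
\eqref{mult}.

The lemma follows term by term: remove the trace by \eqref{trace}, the
coefficient by \eqref{mult}, and the derivatives and powers of $\lambda$
by \eqref{weights}.
\end{proof}

For $x\in M$ let $L_x$ be the principal part of $L$ frozen at $x$. It
acts in $\R^n$ if $x$ is an interior point and in $\R^n_+$ otherwise.

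\begin{lemma}\label{local}
Estimate \eqref{main2} holds on $M$ if and only if, for each $x\in M$,
it holds for $L_x$ and all $u\in H^r$ supported in some neighbourhood of
$x$. The constant may depend on $x$.
\end{lemma}

\begin{proof}
Let $0\le\psi\le1$ be a cut-off function equal to $1$ near $x$. For $u$
supported sufficiently close to $x$ we have $Lu-L_xu=\psi(L-L_x)u$. If
the support of $\psi$ is small, Lemma \ref{perturb} applies to
$\psi(L-L_x)$ with $\delta$ as small as we please, and the term
containing $\delta$ can be absorbed. Thus the local estimates for $L$
and for $L_x$ imply each other, after shrinking the neighbourhood.

The global estimate contains the local ones for $L$. Conversely, take a
finite partition of unity $\{\varphi_i\}$ subordinate to the
neighbourhoods and add the local estimates for the functions
$\varphi_iu$. The commutators $L\varphi_i-\varphi_iL$ satisfy Lemma
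\ref{perturb} with $\delta=0$, so that
$[L(\varphi_iu)]\le C([Lu]+\|u\|_{r-1,s-1})$.
\end{proof}

\begin{theorem}\label{suff}
If $L$ is $N$-elliptic, then \eqref{main} holds for all integers $r,s$
satisfying \eqref{rs} and every $\lambda_0>0$, with $C$ independent of
$u$ and $\lambda$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{main2} for $L_x$. At an interior point this
follows from the inequality
\[
\Xi_{r,s}\le C\big(\Xi_{r-2m,s-2\mu}|A(\xi,\lambda)|+\Xi_{r-1,s-1}\big),
\]
which is trivial for $|\xi|\le1$ and a consequence of a) for
$|\xi|\ge1$.

Let $x\in\partial M$. For $\xi'\ne0$ put
$\zeta=\zeta(\xi'):=\xi'/\min\{1,|\xi'|\}$. Then
$|\zeta|=\max\{1,|\xi'|\}$, and so
$|\Lambda_{p,q}(\zeta,\xi_n,\lambda)|\approx\Xi_{p,q}(\xi,\lambda)$. Let
$p,q$ be integers. By \eqref{resolvent}, the multiplier
$\Lambda_{p,q}(\zeta,\xi_n,\lambda)$ and its inverse preserve the
property of vanishing for $x_n>0$. Hence this multiplier maps the
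extensions of $f$ of finite norm onto all $L_2$-extensions of one
function in $L_2(\R^n_+)$. Taking the infimum we find
\begin{equation}\label{fibres}
\|f\|_{p,q}^2\approx\int_{\R^{n-1}}
\big\|\Lambda_{p,q}(\zeta,D,\lambda)\,F'f(\xi',\cdot)\big\|^2\,d\xi'
\qquad\text{in }\R^n_+,
\end{equation}
where $F'$ is the Fourier transform in $x'=(x_1,\dots,x_{n-1})$.

Apply \eqref{half} at the point $(\zeta,\lambda)$ to
$v=F'u(\xi',\cdot)$, square, and integrate over $\xi'$. This gives
$\|u\|_{r,s}\le C[\tilde L_xu]$, where $\tilde L_x$ has the symbols
$A(\zeta,\xi_n,\lambda)$ and $B_j(\zeta,\xi_n)$. The differences
$A_l(\zeta,\xi_n)-A_l(\xi)$ and $B_j(\zeta,\xi_n)-B_j(\xi)$ vanish for
$|\xi'|\ge1$. For $|\xi'|<1$ they are polynomials in $\xi_n$ with
bounded coefficients, of degree less than $l$ and $m_j$, respectively.
By \eqref{weights} and \eqref{trace}, applied to $Eu$, we get
$[(\tilde L_x-L_x)u]\le C\|u\|_{r-1,s-1}$. This proves \eqref{main2}.
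\end{proof}

\section{Proof of the necessity}

\begin{theorem}\label{nec}
If \eqref{main} holds for some integers $r,s$ satisfying \eqref{rs} and
some $\lambda_0>0$, then $L$ is $N$-elliptic.
\end{theorem}

\begin{proof}
Fix a point of $M$ and take it as the origin. By Lemma \ref{local},
estimate \eqref{main2} holds for the frozen problem and for functions
supported near the origin. We fix $\lambda>0$, use this estimate with
the parameter $h\lambda$, and let $h\to\infty$. Below, $\varphi$ is a
smooth function of $L_2$-norm one with small support, in $\R^n$ or in
$\R^{n-1}$.

\emph{Interior points.} For $\xi\ne0$ take
$u_h=e^{ihx\cdot\xi}\varphi(x)$, so that
$\hat u_h(h\xi+\eta)=\hat\varphi(\eta)$. We have
\begin{equation}\label{limit}
h^{-p}\,\Xi_{p,q}(h\xi+\eta,h\lambda)\longrightarrow
|\xi|^q(\lambda+|\xi|)^{p-q},
\end{equation}
and by Peetre's inequality the left-hand side is $O(\jp\eta^N)$
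uniformly in $h\ge1$. Divide \eqref{main2} by $h^r$ and use dominated
convergence. The last term disappears, and we are left with
$|\xi|^{2\mu}(\lambda+|\xi|)^d\le C|A(\xi,\lambda)|$. By continuity this
extends to $\xi=0$ and to $\lambda=0$, which is a).

\emph{Boundary points.} For $|\omega|=1$ and $v\in C_0^\infty(\R)$ take
\[
u_h=e^{ihx'\cdot\omega}\varphi(x')\,v(hx_n)\qquad(x_n>0).
\]
Let $P(\xi,\lambda)$ be either $1$ or $A(\xi,\lambda)$, and let $l$ be
its degree. We substitute $\xi'=h\omega+\eta$ and $t=hx_n$ in
\eqref{fibres}. With $\zeta_h:=\zeta(h\omega+\eta)/h$ we obtain
\begin{multline*}
h^{1-2(p+l)}\|P(D,h\lambda)u_h\|_{p,q}^2\\
\approx\int|\hat\varphi(\eta)|^2\,
\big\|\Lambda_{p,q}(\zeta_h,D,\lambda)\,
P(\omega+\eta/h,D,\lambda)v\big\|^2\,d\eta,
\end{multline*}
with constants independent of $h,\omega,\lambda,v$. The number
$|\zeta_h|=\max\{1/h,|\omega+\eta/h|\}$ tends to $1$. For $h\ge1$ it
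lies between $(2\jp\eta)^{-1}$ and $2\jp\eta$, as one sees by
distinguishing $|\eta|\le h/2$ and $|\eta|>h/2$. So the norm under the
integral is $O(\jp\eta^N)$ uniformly in $h$, and the integral converges
to $\|\Lambda_{p,q}(\omega,D,\lambda)P(\omega,D,\lambda)v\|^2$. For the
boundary terms, \eqref{limit} in $\R^{n-1}$ gives
\[
h^{1/2-r}\big\|B_j(D)u_h|_{x_n=0}\big\|_{r_j,s_j}\longrightarrow
\Lambda_{r_j,s_j}(\omega,0,\lambda)\,|B_j(\omega,D)v(0)| .
\]
Now multiply \eqref{main2} by $h^{1/2-r}$. The last term is $O(1/h)$,
and in the limit we get \eqref{half} for $\xi'=\omega$, with a constant
independent of $\omega,\lambda,v$. By continuity, density and
homogeneity, \eqref{half} holds for all $\lambda\ge0$, $v\in H^r(\R_+)$
and $\xi'\ne0$. Theorem \ref{ode} yields a)--d).
\end{proof}

\begin{remark}
Since \eqref{count} entered only through Lemma \ref{algebra}, the proof
also shows the following. Without any assumption on the number of roots,
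\eqref{main} holds if and only if a) holds on $M$ and the systems
\eqref{full}--\eqref{layer} are injective for all $x\in\partial M$,
$\xi'\ne0$, $\lambda\ge0$.
\end{remark}

\section*{Appendix. Problems with a small parameter}

In this appendix $\eps=1/\lambda$. Let
$A_\eps:=\sum_{k=0}^d\eps^kA_{2\mu+k}(x,D)=\eps^dA(x,D,\lambda)$, and let
$\|\cdot\|_{\eps;p,q}$ be the norm with the weight
$\jp\xi^q(1+\eps\jp\xi)^{p-q}=\eps^{p-q}\,\Xi_{p,q}$. Multiplied by
$\eps^{r-s}$, inequality \eqref{main} becomes
\[
\|u\|_{\eps;r,s}\le C\Big(\|A_\eps u\|_{\eps;r-2m,s-2\mu}
+\sum_{j=1}^m\eps^{\nu_j}\big\|B_ju|_{\partial M}\big\|_{\eps;r_j,s_j}
+\|u\|_{L_2(M)}\Big),
\]
where $\nu_j=\max\{m_j+\frac12-s,\,0\}$. This is an estimate of the kind
obtained by Frank \cite{frank}; cf.\ \cite[Appendix]{dmv}. By Theorems
\ref{suff} and \ref{nec}, it holds uniformly for
$0<\eps\le1/\lambda_0$ if and only if $L$ is $N$-elliptic.

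\end{document}
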